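# A short proof that positive braid knots have framed monodromy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti proved that the monodromy group of a prime positive braid knot not of type $A_n$ is a framed mapping class group, with finitely many exceptions. We replace his long case analysis by an induction on chord diagrams, which shows that the group is always generated by the Dehn twists along a tree of curves. This proves the theorem in every genus $g\ge5$.

## 1. Introduction

Let $\beta$ be a positive word in $\sigma_1,\dots,\sigma_{N-1}$ whose closure is a knot $K$. Its Seifert surface $\Sigma_\beta$ consists of discs $D_1,\dots,D_N$ and, for each letter $\sigma_i$, a half-twisted band from $D_i$ to $D_{i+1}$. We identify letters with bands and call the occurrences of $\sigma_i$ the *$i$-th column*. The surface is a fibre [St]. So if column $i$ has $n_i$ letters, the genus $g$ of $K$ satisfies
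$$2g=\sum_i(n_i-1).\tag{1}$$

For distinct bands $a,a'$ of one column, let $\gamma(a,a')$ be the simple closed curve that runs once over each of them and over no other band. It is a *brick* if $a$ and $a'$ are consecutive in their column. The *monodromy group* $MG(\beta)\le\mathrm{Mod}(\Sigma_\beta)$ is generated by the Dehn twists along the bricks.

A framing $\phi$ of an oriented surface $\Sigma$ assigns a winding number $\phi(c)\in\mathbb Z$ to each oriented simple closed curve $c$. The stabiliser of its isotopy class is the *framed mapping class group* $\mathrm{Mod}(\Sigma,\phi)$.

The bricks form a basis of $H_1(\Sigma_\beta;\mathbb Z)$, and isotopy classes of framings form a torsor over $H^1(\Sigma_\beta;\mathbb Z)$. So exactly one class $\phi_\beta$ has winding number $0$ on every brick. This is the framing used in [Fe]. The formula $\phi(T_a(c))=\phi(c)+\langle c,a\rangle\phi(a)$ of Humphries and Johnson (see [CS, Lemma 2.4]) gives
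$$MG(\beta)\le \mathrm{Mod}(\Sigma_\beta,\phi_\beta).\tag{2}$$

**Theorem 1.** *Let $\beta$ be a positive braid word whose closure $K$ is a prime knot of genus $g\ge5$. If $K$ is not of type $A_n$, that is, if $K$ is not the torus knot $T(2,2g+1)$, then*
$$MG(\beta)=\mathrm{Mod}(\Sigma_\beta,\phi_\beta).$$

Up to Markov moves on the first or last strand, which change neither the surface nor the group, the condition $g\ge5$ excludes only words with at most $16$ letters (see §4). So Theorem 1 contains the main theorem of [Fe].

### Previous work

Portilla Cuadrado and Salter [PS] proved the corresponding statement for plane curve singularities of genus at least $5$ not of type $A_n$ or $D_n$. Ferretti [Fe, Theorem 2] proved it for all but finitely many prime positive braid knots not of type $A_n$. I know of no other proof of his theorem.

Both papers rest on a generation theorem of Calderon and Salter, and so does this one. We need only its basic form, without "assemblages".

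Call a family of simple closed curves on $\Sigma$ a *spanning tree of curves* if:

- any two of them are disjoint or meet once transversally;
- their intersection graph is a tree;
- $\Sigma$ deformation retracts onto their union.

**Theorem CS** ([CS, Theorem B(I)], for connected boundary). *Let $\Sigma$ be a compact oriented surface of genus at least $5$ with one boundary component, and let $\phi$ be a framing. Let $\mathcal C$ be a spanning tree of curves, all of winding number $0$, whose intersection graph contains the Dynkin diagram $E_6$. Then the twists along $\mathcal C$ generate $\mathrm{Mod}(\Sigma,\phi)$.*

The statement in [CS] concerns relative framings of holomorphic type. For connected boundary, relative and absolute isotopy of framings agree [CS, Lemma 2.2]. The boundary has winding number $1-2g<0$, so the type is always holomorphic.

The difficulty is to find curves to which the Calderon–Salter theorem applies. Ferretti looks for a subtree of genus $5$ containing $E_6$, treating $N=3$, $4\le N\le10$ and $N\ge11$ separately. This case analysis [Fe, §5] takes over twenty-five pages and dozens of figures. It assumes $g>4(N-1)$ in the middle range, so the uniform bound it gives is $g\ge37$.

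### What is new

We do not search for a subtree. We show that one elementary move, which preserves the group of twists, turns *every* connected chord diagram into a tree (§§2–3). The braid surface gives such a diagram (§4). For a knot, the resulting tree is a path or contains $E_6$ (§6), and a path forces $K=T(2,2g+1)$ (§5).

The proof is uniform in the number of strands and uses no result of [Fe]. It also lowers the genus bound to $5$.

The reduction to a tree is a geometric counterpart of a theorem of Brown and Humphries on transvections over $\mathbb F_2$ ([BH, Theorem 3.3]; see also [Se]). Their theorem controls only homology classes, whereas we need the curves themselves. Our move is a form of the classical chord slide, and related normal forms occur for Rauzy classes [Fi]. The view of a braid surface as one disc with bands is that of Rudolph's baskets [Ru]. None of these results is needed below.

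## 2. Chord diagrams and rotations

A *presentation* of a compact oriented surface $\Sigma$ is a decomposition into one disc $\Delta$ and disjoint bands attached to $\partial\Delta$. Reading the feet of the bands around $\partial\Delta$ gives a cyclic word in which every letter occurs twice.

For each band $x$, join the two ends of its core by a straight *chord* in $\Delta$, also called $x$. The core and the chord form a simple closed curve $\gamma_x$, and these curves are a basis of $H_1(\Sigma)$.

Two chords *cross* if their letters alternate in the word. Their curves then meet once transversally; otherwise the curves are disjoint. Let $G$ be the graph whose vertices are the chords and whose edges are the crossing pairs. Let $\Gamma\le\mathrm{Mod}(\Sigma)$ be the group generated by the twists $T_{\gamma_x}$.

A *rotation at $x$* is the change of cyclic word
$$x\,P\,Q\,x\,R\ \longmapsto\ x\,Q\,P\,x\,R .$$
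Here $P,Q,R$ are possibly empty words, and the move is **allowed only if no letter occurs in both $P$ and $Q$.** Since the word is cyclic, either side of $x$ may be rotated.

**Lemma 2.**

(a) *A rotation at $x$ changes whether two chords cross exactly when one joins $P$ to $R$ and the other joins $Q$ to $R$. In particular, it changes $G$ only by adding or deleting edges between neighbours of $x$.*

(b) *The new word comes from a presentation of the same surface whose curves have the form $\gamma'_y=T_{\gamma_x}^{\,k_y}(\gamma_y)$, with $k_y\in\mathbb Z$. Hence $\Gamma$ is unchanged, and each curve stays in its $\Gamma$-orbit.*

*Proof.* (a) The chords crossing $x$ do not change. For two other chords, the cyclic order of their four ends can change only if one has an end in $P$ and the other has an end in $Q$. If either of them has both ends in that block, they cross neither before nor after the move. Otherwise both have their second end in $R$, and the move reverses whether they cross.

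(b) The union $Y$ of $\Delta$ and the band $x$ is an annulus with core $\gamma_x$. One of its boundary circles carries the feet $PQ$, and the other carries the feet $R$. The band $x$ is a neighbourhood of an arc $\alpha$ joining the two circles.

Choose another such arc $\alpha'$, with the same end on the $R$-circle, and with its other end between the last foot of $P$ and the first foot of $Q$. Take a thin neighbourhood of $\alpha'$ as the new band $x$, and the rest of $Y$ as the new disc. The new word is $xQPxR$, and $\gamma'_x=\gamma_x$.

For $y\ne x$, each of $\gamma_y$ and $\gamma_y'$ consists of the core of the band $y$ and an embedded arc in $Y$. The arc of $\gamma_y$ misses $\alpha$, and the arc of $\gamma'_y$ misses $\alpha'$.

If the feet of $y$ lie on different circles, the two arcs differ, up to isotopy, by a power of the twist along the core of $Y$. Otherwise the feet lie both in $P$, both in $Q$, or both in $R$. They then bound an interval of $\partial Y$ missing $\alpha\cup\alpha'$. Both arcs are parallel to this interval, so $\gamma'_y=\gamma_y$. ∎

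## 3. Every connected diagram can be rotated to a tree

Assume that $G$ is connected. A *branch at* a chord $b$ is a connected component $X$ of $G-b$.

By Lemma 2(a), a rotation at $x\in X$ changes only edges inside $X\cup\{b\}$, and the ends of any deleted edge remain joined through $x$. So $G$ stays connected and $X$ stays a branch at $b$.

**Lemma 3.** *Let $X$ be a branch at $b$, and let $c\in X$ cross $b$. By rotations at chords of $X$, one can make $c$ the only chord of $X$ that crosses $b$.*

*Proof.* **Step 1: make $c$ cross every other chord of $X$.** Suppose it does not. We show how $c$ can gain a neighbour without losing any.

Since $X$ is connected, there are $v,w\in X\setminus\{c\}$ such that $v$ crosses both $c$ and $w$, while $w$ does not cross $c$. Write the word as $cAcB$, with both ends of $w$ in $A$. Exactly one end of $v$ lies in $A$, and
$$A=\cdots\, w\,P\,v\,Q\,w\,\cdots .$$

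Keep $v$ fixed. Among all chords of the diagram that have both ends in $A$ and enclose this end of $v$, choose $w$ so that $P$ is shortest. This $w$ crosses $v$, and $w\neq b$ because $b$ crosses $c$. So $w\in X$.

By minimality, no letter occurs in both $P$ and $vQ$. We may therefore rotate at $w$:
$$w\,P\,v\,Q\,w\ \longmapsto\ w\,v\,Q\,P\,w .$$
Since $c$ does not cross $w$, the neighbours of $c$ are unchanged.

An end of $w$ is now next to an end of $v$. The cyclic word has the form $v\,S\,w\,v\,R$, and the other end of $w$ lies in $R$. Rotate at $v$:
$$v\,S\,w\,v\,R\ \longmapsto\ v\,w\,S\,v\,R .$$
By Lemma 2(a), only edges at $w$ change. The chord $c$ joins $S$ to $R$, so $w$ now crosses $c$.

Repeating this finishes Step 1, and $c$ still crosses $b$.

**Step 2: move the rest of $X$ off $b$.** Write the word again as $cAcB$. Now $b$ and every chord of $X\setminus\{c\}$ occur once in $A$ and once in $B$.

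A chord with both ends in $A$ therefore lies outside $X\cup\{b\}$. It crosses no chord of $X$, so no letter of $X$ lies between its ends in $A$. The same holds for $B$. Thus cutting $A$ or $B$ next to a letter of $X$ always gives an allowed rotation at $c$.

Cut $A$ just after the last letter of $X$ preceding $b$, if there is one, and rotate. Cut $B$ just before the first letter of $X$ following $b$, if there is one, and rotate. The word restricted to $X\cup\{b\}$ now has the form $c\,b\,A'\,c\,B'\,b$. So $c$ is the only chord of $X$ that crosses $b$. ∎

For example, the proof turns a $4$-cycle into a star with centre $c$ by rotations at $w$, $v$ and $c$:
$$cwbvwcvb\ \mapsto\ cwvbwcvb\ \mapsto\ cvbwcvwb\ \mapsto\ cbwvcvwb .$$

**Theorem 4.** *Suppose a presentation of $\Sigma$ has connected graph $G$. Then there is a spanning tree of curves $\{\delta_x\}$ on $\Sigma$, with $\delta_x\in\Gamma\cdot\gamma_x$ for every chord $x$, whose twists generate $\Gamma$.*

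*Proof.* We claim that, for any branch $X$ at any chord $b$, rotations at chords of $X$ can make the subgraph on $X\cup\{b\}$ a tree. We argue by induction on $|X|$.

By Lemma 3, we may assume that $b$ has a single neighbour $c$ in $X$. The components $X_1,\dots,X_r$ of $X-c$, if there are any, are then smaller branches at $c$. Apply the induction hypothesis to each in turn. Treating $X_j$ changes only edges inside $X_j\cup\{c\}$, so it does not disturb the others. This proves the claim.

Applying the claim to all branches at one chord makes $G$ a tree. Let $\delta_x$ be the curves of the resulting presentation. By Lemma 2(b), they lie in the stated orbits and their twists generate $\Gamma$.

Since $G$ is a tree, the chords can be ordered so that each one after the first meets the union of the earlier ones in exactly one point. Their union is therefore contractible, and the disc deformation retracts onto it. Hence $\Sigma$ deformation retracts onto $\bigcup_x\delta_x$. ∎

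## 4. The chord diagram of a positive braid

Let the closure $K$ of $\beta$ be a nontrivial prime knot. If the first or last column has only one letter, remove it by a Markov move. This deletes a disc attached by a single band, and changes neither the surface nor its bricks. So we may assume that the first and last columns have at least two letters each.

An *alternating quadruple* consists of two letters of column $i$ and two letters of column $i+1$ that alternate in the cyclic word $\beta$. We need three facts.

**(F1)** *If $a,a',a''$ are distinct bands of one column, then $\gamma(a,a')$ and $\gamma(a,a'')$ meet once, and*
$$\gamma(a',a'')=T_{\gamma(a,a')}^{\pm1}\big(\gamma(a,a'')\big).$$
*In particular, $[\gamma(a',a'')]=[\gamma(a,a')]+[\gamma(a,a'')]$ modulo $2$.*

Indeed, the three bands and their two discs form the Seifert surface of the trefoil, a one-holed torus. Any two of the three curves form a basis of its homology, so they are the curves of slopes $0,\infty,\pm1$.

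**(F2)** *Curves $\gamma(a,a')$ and $\gamma(b,b')$ from adjacent columns meet once if the four bands form an alternating quadruple, and are disjoint otherwise. Curves from columns further apart are disjoint.*

This holds because the bands are attached to each disc in the cyclic order of the word.

**(F3)** *Any two adjacent columns contain an alternating quadruple.*

Otherwise, after a cyclic permutation, all letters $\sigma_i$ precede all letters $\sigma_{i+1}$. Commuting distant generators turns the word into $\beta_1\beta_2$, where $\beta_1$ uses the columns up to $i$ and $\beta_2$ uses the others. So $K$ is a connected sum. Both summands have positive genus, by (1) and our assumption on the outer columns. This contradicts primeness.

By (F3), every $n_i\ge2$. So (1) shows that $\beta$ has at most $4g$ letters, and hence at most $16$ if $g\le4$. This is the finiteness asserted after Theorem 1.

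**Lemma 5.** *The surface $\Sigma_\beta$ has a presentation with connected graph and with $\Gamma=MG(\beta)$.*

*Proof.* Let $a_i$ be the first band of column $i$. The discs $D_1,\dots,D_N$ and the bands $a_1,\dots,a_{N-1}$ together form a disc $\Delta$, and the remaining bands give a presentation. The curve of a band $a\ne a_i$ in column $i$ is $\gamma_a=\gamma(a_i,a)$.

In each column, the first of these curves is the first brick. For consecutive bands $a,a'\neq a_i$, (F1) gives $\gamma(a,a')=T^{\pm1}_{\gamma_a}(\gamma_{a'})$. By induction along the column, the twists along the $\gamma_a$ and the twists along the bricks generate the same group.

By (F1), the chords of one column cross pairwise. By (F2) and (F3), some curve of column $i$ has odd intersection with some curve of column $i+1$. By the additivity in (F1), some chord of column $i$ then crosses some chord of column $i+1$. So the graph is connected. ∎

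Theorem 4 now gives a spanning tree of curves $\delta_1,\dots,\delta_{2g}$ on $\Sigma_\beta$ whose twists generate $MG(\beta)$. Let $\mathcal T$ be its intersection graph.

## 5. A path gives a two-strand torus knot

**Lemma 6.** *If $\mathcal T$ is a path, then $K=T(2,2g+1)$.*

*Proof.* We use homology modulo $2$ to determine how adjacent columns interlace, and then remove the columns one at a time.

**Labelling the bands.** Number the $\delta_j$ along the path. Let $e_0,\dots,e_{2g}$ be the standard basis of $\mathbb F_2^{2g+1}$. The map $[\delta_j]\mapsto e_{j-1}+e_j$ embeds $H_1(\Sigma_\beta;\mathbb F_2)$ in this space and takes the intersection form to the dot product. The twist along $\delta_j$ acts by exchanging the coordinates $j-1$ and $j$. So $MG(\beta)$ acts by permuting coordinates.

Each curve $\gamma_a$ of Lemma 5 lies in the orbit of some $\delta_j$, so its class has the form $e_k+e_l$ with $k\neq l$. Regard this class as an edge $kl$ on the vertex set $\{0,\dots,2g\}$. The classes are linearly independent, so the edges are distinct and contain no cycle. Two chords cross exactly when their edges share a vertex.

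The edges of column $i$ meet pairwise, so they form a star. Label the band $a_i$ by the centre of this star, choosing either end if the star is a single edge. Label every other band of the column by the other end of its edge. The labels $\ell(a)$ within a column are distinct, and (F1) gives
$$[\gamma(a,a')]=e_{\ell(a)}+e_{\ell(a')}.\tag{3}$$

Two different stars share at most one vertex, since there is no cycle. They share one exactly when a chord of one column crosses a chord of the other. By (F2) and the proof of Lemma 5, this happens exactly when the columns are adjacent.

So exactly one band $p_i$ of column $i$ and one band $q_{i+1}$ of column $i+1$ have the same label. Moreover $p_i\ne q_i$ for $2\le i\le N-2$, because columns $i-1$ and $i+1$ share no label.

**The shape of the word.** By (F2) and (3), every alternating quadruple in columns $i$ and $i+1$ contains both $p_i$ and $q_{i+1}$.

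Divide the cyclic word formed by these two columns into *runs*, that is, maximal blocks of equal generators. By (F3) there are at least four runs. Choosing any one letter from each of four consecutive runs gives an alternating quadruple, and no such choice can avoid $p_i$ or $q_{i+1}$. Hence:

> $(*)$ For $1\le i\le N-2$, the cyclic word formed by columns $i$ and $i+1$ has exactly four runs, two of which are the single letters $p_i$ and $q_{i+1}$. Also $p_i\neq q_i$ for $2\le i\le N-2$.

**Removing a column.** We show by induction on $N$ that a positive word satisfying $(*)$ has the same closure as a positive $2$-braid. Let $N\ge3$.

The first two columns form the cyclic word $\sigma_1^r\,q_2\,\sigma_1^s\,\sigma_2^t$, with $r=1$ or $s=1$. Since $\sigma_1$ commutes with $\sigma_j$ for $j\ge3$, we can move all letters $\sigma_1$ next to $q_2$. So $\beta$ is conjugate to $\sigma_1^r\sigma_2\sigma_1^s\,W$, where $\sigma_2W$ is the cyclic word $\beta$ with its first column deleted, read starting from $q_2$.

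Because $r=1$ or $s=1$, the braid relation gives
$$\sigma_1^r\sigma_2\sigma_1^s=\sigma_2^s\sigma_1\sigma_2^r .$$
A Markov move now removes the first strand and leaves $\sigma_2^{r+s}W$. (A reduction of this kind also appears in [Fe, §5].)

The net effect is to delete the first column and to replace $q_2$ by $r+s$ consecutive letters $\sigma_2$. If $N\ge4$, then $q_2\ne p_2$. So in columns $2$ and $3$ this only lengthens the run of $\sigma_2$ that does not contain $p_2$. After renumbering the columns, the new word again satisfies $(*)$.

By induction, $K$ is the closure of a positive $2$-braid. Its genus is $g$, so $K=T(2,2g+1)$. ∎

## 6. Proof of Theorem 1

By Lemma 5 and Theorem 4, $MG(\beta)$ is generated by the twists along a spanning tree of curves $\delta_1,\dots,\delta_{2g}$ with intersection graph $\mathcal T$. Since $K\ne T(2,2g+1)$, Lemma 6 shows that $\mathcal T$ is not a path. So it has a vertex $u$ of degree at least $3$.

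The boundary of $\Sigma_\beta$ is connected, so its intersection form modulo $2$ is nondegenerate. If two leaves of $\mathcal T$ were adjacent to $u$, the sum of their classes would be a nonzero element of the radical. So among any three neighbours of $u$, at least two have a further neighbour. The vertex $u$, these three neighbours and the two further vertices span a copy of $E_6$.

Each $\delta_j$ lies in the $MG(\beta)$-orbit of some $\gamma_a$, and hence, by the proof of Lemma 5, in the orbit of a brick. By (2), it has winding number $0$.

Since $g\ge5$, Theorem CS applies and gives
$$MG(\beta)=\langle T_{\delta_1},\dots,T_{\delta_{2g}}\rangle=\mathrm{Mod}(\Sigma_\beta,\phi_\beta).\qquad∎$$

**Remark.** The hypothesis $g\ge5$ was used only to quote Theorem CS. A copy of $E_6$ already forces $g\ge3$. So any exception to Ferretti's theorem has genus $3$ or $4$. We do not decide these two genera.

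## References

[BH] R. Brown and S. P. Humphries, *Orbits under symplectic transvections II: the case $K=\mathbb F_2$*, Proc. London Math. Soc. (3) **52** (1986), 532–556.

[CS] A. Calderon and N. Salter, *Framed mapping class groups and the monodromy of strata of abelian differentials*, J. Eur. Math. Soc. **25** (2023). Numbering as in arXiv:2002.02472.

[Fe] L. Ferretti, *On positive braids, monodromy groups and framings*, Algebr. Geom. Topol. **25** (2025), 161–205; arXiv:2111.08150.

[Fi] J. Fickenscher, *A combinatorial proof of the Kontsevich–Zorich–Boissy classification of Rauzy classes*, arXiv:1212.6742.

[PS] P. Portilla Cuadrado and N. Salter, *Vanishing cycles, plane curve singularities and framed mapping class groups*, Geom. Topol. **25** (2021), 3179–3228.

[Ru] L. Rudolph, *Hopf plumbing, arborescent Seifert surfaces, baskets, espaliers, and homogeneous braids*, Topology Appl. **116** (2001), 255–277.

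[Se] A. I. Seven, *Orbits of groups generated by transvections over $\mathbb F_2$*, J. Algebraic Combin. **21** (2005), 449–474.

[St] J. R. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. **32**, Part 2, Amer. Math. Soc., 1978, 55–60.
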